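# Rank modulation codes beyond n!/(2n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let P(n,d) be the largest size of a code in Sₙ with minimum Kendall distance at least d. We prove that P(n,3) ≥ (1/2+c)(n−1)! for an absolute constant c>0 and all large n. This improves the bound n!/(2n−1) of Jiang, Schwartz and Bruck by a constant factor, which no ℓ₁ code of inversion vectors can do. For every fixed t we also construct efficiently encodable and decodable t-error-correcting codes of size (1−o(1)) n!/((t+1)nᵗ). The previous general bound had 2t+1 in place of t+1.

## 1. Known and new results

We view Sₙ as a graph on words, in which a *move* swaps two adjacent entries. Its graph metric is the Kendall distance.

The main construction of Mazumdar, Barg and Zémor [1] converts binary codes into Kendall codes through the Gray map and inversion vectors. From BCH codes it gives t-error-correcting codes of size at least $2^m/(m+1)^t$, where $m=\sum_{i\le n}\lfloor\log_2 i\rfloor$. This quantity is $O(n!/(n\log n)^t)$. For fixed t the true order of P(n,2t+1) is $n!/n^t$, by Barg and Mazumdar [2]. What remains open is the constant
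$$c_t=\liminf_{n\to\infty}\frac{n^t\,P(n,2t+1)}{n!}.$$
Sphere packing gives $c_t\le t!$. See [5, 6, 7] for refinements of the upper bounds. To my knowledge, the best lower bounds are the following.

- **c₁ ≥ 1/2.** Jiang, Schwartz and Bruck [3] proved P(n,3) ≥ n!/(2n−1).
- **cₜ ≥ 1/(2t+1).** This is due to Wang, Zhang, Yang and Ge [4], who asked whether the factor 2t+1 can be lowered. The same constant appears for ℓ₁ lattices in [8].
- **t = 2, 3.** The Lee-sphere packings of Xiao and Zhou [9] give the constant 1/3 for t=2. At certain exponentially spaced lengths, Preparata and Goethals codes give the constant 1/2 for t=2 and t=3.

**Theorem 1.** There is an absolute constant c>0 such that, for all large n, all but a fraction $2n^{-1/2}$ of Sₙ can be partitioned into at most (2−4c)n codes of distance at least 3. Consequently, for all large n,
$$P(n,3)\ge\left(\tfrac12+c\right)(n-1)!.$$

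**Theorem 2.** For all t≥1 and every prime power q≥n, the set Sₙ can be partitioned into at most $(t+1)q^t$ codes of distance at least 2t+1. Hence
$$P(n,2t+1)\ge \frac{n!}{(t+1)q^t},\qquad c_t\ge\frac1{t+1}.$$
The codes can be decoded in time polynomial in q and t. For fixed t, the largest one can be found and encoded in time polynomial in q.

Thus the lower bound on cₜ improves for t=1 and for every t≥3. No improvement is claimed for c₂. The constant c is effectively computable but extremely small. The content of Theorem 1 is that 1/2 is not the true constant.

**Idea of Theorem 1.** The classical construction reserves two syndromes for each symbol z, for the swaps of z with a smaller neighbour. If z is among the αn smallest symbols, these syndromes are rarely needed. We remove them and repair the resulting collisions with a hierarchy of nonlinear checks. This saves a fraction $\alpha=n^{-1/4096}$ of the syndromes (Section 6). A separate argument transfers a saving from one length to larger lengths, with a total loss much smaller than α (Section 5).

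The proof adapts three classical ideas: product constructions of single-error-correcting codes [10], recursions that nearly preserve packing density [11], and shifted grids [12].

## 2. Preliminaries

Let $I_z(x)$ be the number of symbols smaller than z to the right of z in x. The inversion vector $I=(I_2,\dots,I_n)$ is a bijection from Sₙ to the box $\prod_{z=2}^n\{0,\dots,z-1\}$.

The *owner* of a move is the larger of the two swapped symbols. A move with owner z changes $I_z$ by ±1 and leaves the other coordinates unchanged. At a given word, the owner and the sign determine the move. In particular, I does not increase distances when the box has the ℓ₁ metric.

*Remark.* Codes whose inversion vectors have ℓ₁ distance at least 3, as in [1–4], have size at most (1/2+o(1))(n−1)!. Indeed, let Y count the coordinates lying at an endpoint of their range. The unit ball in the box has 2n−1−Y points, and $\mathbb E\,2^Y=\prod_z(1+2/z)=O(n^2)$. So only a fraction $O(n^22^{-\sqrt n})$ of the vectors have $Y>\sqrt n$, and sphere packing applies to the rest.

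We also use Cartesian products $X=S_L^N$. A state consists of N *rows*, and a move acts in one row. A *particle* is a pair (row, symbol), and the owner of a move is now a particle. We write xe for the result of the move e at x.

A map f *separates* x if it is injective on the set consisting of x and its neighbours. If f takes values in an abelian group, the *label* of e at x is f(xe)−f(x). Then f separates x exactly when the labels at x are distinct and nonzero.

We measure exceptional sets B⊆X by
$$\omega(B)=\frac1{|X|}\sum_{x\in X}2^{-\operatorname{dist}(x,B)},\qquad \omega(\varnothing)=0.$$
This quantity is subadditive under unions and multiplicative under Cartesian products.

Let K(n) be the least number of values of a map on Sₙ that separates every word outside some set B with $\omega(B)\le n^{-1/2}$. Put κ(n)=K(n)/n. The map
$$\sum_z(z-1)I_z \bmod (2n-1)\tag{1}$$
separates every word. Thus n ≤ K(n) ≤ 2n−1 for n≥2.

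At most a fraction 2ω(B) of the words are within distance 1 of B. Any two other words at distance 1 or 2 lie in the closed neighbourhood of a word outside B, so they receive different values. **For Theorem 1 it therefore suffices to prove limsup κ(n) < 2.**

**Lemma 3.** Fix R and s. Let $Q_1,\dots,Q_s$ be disjoint nonempty sets of at most R particles of $S_L^N$, each contained in one row. Let E be the set of states in which each $Q_j$ lies within R consecutive positions. Then
$$\omega(E)=O_{R,s}(L^{-\nu}),\qquad \nu=\sum_j(|Q_j|-1).$$

*Proof.* We may assume L≥2sR. If dist(x,E)=i, then each $Q_j$ lies within R+i consecutive positions at x. Exposing the positions of the particles one at a time shows that this has probability at most $(2(R+i)/(L-sR))^\nu$. Multiply by $2^{-i}$ and sum over i. ∎

## 3. Splitting a permutation into rows

**Lemma 4.** Let L be sufficiently large, $N\le L^{1/50}$ and W≥L. Let H be a finite abelian group. Suppose that $F:S_L^N\to H\times\mathbb Z_W$ separates every state outside B, and that every move changes its H-component. If
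$$n\le N(L-2L^{1/10})\quad\text{and}\quad \omega(B)+L^{-3/4}\le n^{-1/2},$$
then K(n) ≤ |H|W.

*Proof.* Put $r=\lceil L^{1/10}\rceil$, $M=\lfloor L/r\rfloor$, m=Nr and n′=mM. Then n ≤ n′ ≤ NL.

It suffices to find a map $S_{n'}\to H\times\mathbb Z_W$ with an exceptional set B′ satisfying $\omega(B')\le\omega(B)+L^{-3/4}$. Indeed, fixing the last n′−n entries partitions $S_{n'}$ into copies of Sₙ. Restricting to a copy cannot decrease the distance to the exceptional set, so some copy satisfies the same bound.

**The splitting map.** Divide the n′ symbols into M classes of size m. In a word σ, give the j-th occurrence from the left of class a the *name* (a,j). Assign this name to row ⌈j/r⌉.

Each row has rM names, which we identify once and for all with 1,…,rM. List the names of each row in their order of occurrence in σ, and append rM+1,…,L. This defines $\Pi:S_{n'}\to S_L^N$. There are three types of moves at σ.

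1. The swapped symbols have different classes and their names are in the same row. All symbols keep their names, and Π(σ) undergoes a move. Distinct moves of this type give distinct moves at Π(σ).
2. They have different classes and their names are in different rows. All symbols keep their names, and Π(σ) is unchanged.
3. They have the same class. The sequence of names is unchanged, and so is Π(σ).

Thus Π does not increase distances. Compose Π with an independent uniform relabelling of the L symbols in each row. This is a graph automorphism, and it makes Π(σ) uniformly distributed for each σ. We can therefore fix a relabelling for which $\omega(\Pi^{-1}B)\le\omega(B)$.

**Moves of type 2.** Let $D=m^{3/5}$. Let B₁ consist of the words in which, for some i and some class, the number of symbols of that class in the first i positions differs from i/M by more than D.

The positions of a class form a uniform m-subset. By Hoeffding's inequality for sampling without replacement [13], each such deviation has probability at most $2e^{-2D^2/m}$. Hence B₁ has density at most $2n'^2\exp(-2L^{1/50})$. A ball of radius $\rho=\lceil\log_2L\rceil$ has at most $(n')^\rho$ elements, so
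$$\omega(B_1)\le 2^{-\rho}+2(n')^{\rho+2}\exp(-2L^{1/50})\le 2/L.$$

Outside B₁, a name (a,j) in position i satisfies |j−i/M| ≤ D. So the indices j of adjacent names differ by at most 2D+1. Call a name a *border name* if its index is among the first ⌊2D+1⌋ indices assigned to its row. In a type 2 move at a word outside B₁, the name in the higher-numbered row is a border name.

The number of border names is at most
$$N(2D+1)M\le 3N^{8/5}r^{-2/5}L=o(L).$$
Give them distinct integers ι(p) in [1,W/4).

**Moves of type 3.** For each pair y<z of symbols of the same class, choose an independent uniform integer η(y,z) in [W/4,W/2). Let B₂ consist of the words in which two distinct such pairs are both adjacent and have the same value of η.

There are at most $(n'm)^2$ choices of two pairs, and their values agree with probability O(1/W). The set of words in which both pairs are adjacent has $\omega=O(n'^{-2})$. This follows from Lemma 3, applied to two disjoint pairs or to one triple. So we can fix η with
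$$\omega(B_2)=O(m^2/W)=O(L^{-0.76}).$$

**The combined map.** Define, modulo W,
$$g(\sigma)=\sum_{p\text{ border}}\iota(p)\,\#\{\text{names of lower-numbered rows to the right of }p\}+\sum_{\substack{y<z\\ \text{same class}}}\eta(y,z)\,\mathbf 1[z\text{ precedes }y].$$
Consider $F\circ\Pi+(0,g)$ at a word outside $B'=\Pi^{-1}B\cup B_1\cup B_2$.

- Type 1 moves do not change g. Their labels are distinct and have nonzero H-components.
- A type 2 move has label (0,±ι(p)), and p and the sign determine the move.
- Type 3 moves have labels (0,±η(y,z)) with distinct values of η.

All these labels are distinct and nonzero, and $\omega(B')\le\omega(B)+L^{-3/4}$. ∎

## 4. Merging copies

The next construction lets many copies of a space share the cost of a check φ that rarely changes.

Let $X=S_L^N$, let Γ be a finite abelian group, and let $\varphi:X\to\mathbb F_2^b$ and f:X→Γ, where b≥1. Call a move *flagged* if it changes φ. Let par(x) be the parity of the total number of inversions in x. Every move changes par.

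Let d be a positive multiple of $2^b$. Index the coordinates of $\mathbb F_2^d$ by the points $\xi\in\mathbb F_2^b$, using each point equally often. An affine function of ξ then defines a vector in $\mathbb F_2^d$, of weight exactly d/2 if the function is nonconstant. Write ⊙ for the coordinatewise product, and put
$$U=U(b,d)=\{u\in\mathbb F_2^d:\ u\odot s\ne0\text{ for every nonzero affine }s\}.$$
By the union bound,
$$|U|\ge 2^d\,(1-2^{b+1-d/2}).\tag{2}$$

Given arbitrary maps $T_u:\mathbb F_2^b\to\Gamma$ for u∈U, define $F:X^U\to\mathbb F_2^d\times\Gamma$ by
$$F(x)=\sum_{u\in U}\Big(u\odot\big(\operatorname{par}(x_u)+\langle\xi,\varphi(x_u)\rangle\big)_\xi,\ \ f(x_u)+T_u(\varphi(x_u))\Big).\tag{3}$$
Put $s_v=(1+\langle\xi,v\rangle)_\xi$. A move in copy u that has f-label λ and takes φ from v to v′ has F-label
$$\big(u\odot s_{v+v'},\ \ \lambda+T_u(v')-T_u(v)\big).\tag{4}$$
The first component of (4) is never zero.

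**Lemma 5.** Suppose (φ,f) separates $x_u$ for every u∈U. If two distinct moves at x have the same F-label, then they lie in different copies and both are flagged.

*Proof.* Suppose both lie in copy u, and take φ from v to v′ and v″ respectively. Equality of the first components gives $u\odot(\langle\xi,v'+v''\rangle)_\xi=0$, so v′=v″. By (4) the f-labels also agree. This contradicts separation.

So they lie in copies u≠u′. If the move in copy u were unflagged, then $u=u'\odot s$ for an affine s. Hence $u\odot(\mathbf 1+s)=0$. This forces $s=\mathbf 1$ and u=u′, a contradiction. The same argument applies to the other move. ∎

## 5. Savings persist

**Proposition 6.** There is a constant C such that for every large n there is an integer L with $\sqrt n\le L\le n/2$ and
$$\kappa(n)\le\kappa(L)+Cn^{-1/200}.$$

*Proof.* Choose a multiple d of 4 with $n^{1/100}\le2^d<16n^{1/100}$. Let U=U(2,d) and N=|U|. Let L be the least positive integer with $N(L-2L^{1/10})\ge n$. By (2),
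$$L=\Theta(n^{0.99}),\qquad N\le L^{1/50},\qquad 2^dL=n\,(1+O(n^{-1/200})).$$

Put W=K(L) ≥ L. Take a map $f^*:S_L\to\mathbb Z_W$ that separates every word outside a set B with $\omega(B)\le L^{-1/2}$. Let $B^{(i)}$ be the set of words within distance i of B.

Define $(\varphi,f):S_L\to\mathbb F_2^2\times\mathbb Z_W$ as follows. Outside $B^{(1)}$ it equals $(0,f^*)$. On $B^{(1)}$ it is the map (1) for length L, with its 2L−1 values embedded injectively in $(\mathbb F_2^2\setminus\{0\})\times\mathbb Z_W$.

This map separates every word x. The two parts have disjoint ranges, and (1) separates x. If the closed neighbourhood of x is not contained in $B^{(1)}$, then x∉B, so $f^*$ separates x too.

A flagged move must start in $B^{(2)}$, and $\omega(B^{(2)})\le4L^{-1/2}$. Form F by (3) with all $T_u=0$. By Lemma 5, F separates every state that does not have two coordinates in $B^{(2)}$. The remaining states form a set with
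$$\omega\le\binom N2\frac{16}{L}\le \frac{8N^2}{L}.$$
Lemma 4 now gives $K(n)\le2^dK(L)$. Since κ(L)<2, the proposition follows. ∎

## 6. A first saving

**Proposition 7.** Let $\gamma=2^{-12}$. Then $\kappa(n)\le2-n^{-\gamma}$ for all large n.

In the proof, Õ hides a constant times a fixed power of log n.

### 6.1 Parameters

Put h=14, $J=2^h$, $r_k=(3J)^k$ and $R=r_h$. Put b₀=1. For 1≤k≤h, let $b_k$ be $r_k$ times the number of sequences of fewer than J permutations, each of length between 1 and $r_k$. None of these numbers depends on n.

Let $\alpha=n^{-\gamma}$. For 0≤k<h, let $d_k$ be the least multiple of $2^{b_k}$ with $2^{d_k/2}\ge\alpha^{-1}\log n$, and put $U_k=U(b_k,d_k)$. By (2),
$$2^{d_k/2}=\tilde O(1/\alpha),\qquad |U_k|=2^{d_k}(1-o(\alpha)).$$
Put $N_k=\prod_{j<k}|U_j|$ and $N=N_h$. Then $N=\tilde O(n^{28\gamma})\le n^{0.007}$.

Let L be the least positive integer with $N(L-2L^{1/10})\ge n$. Then $L\ge n^{0.99}$, $N\le L^{1/50}$ and NL=n(1+o(α)).

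Put a=⌈αL⌉ and W=2(L−a)+1 ≥ L. Call a particle *low* if its symbol is at most a. Define
$$X_0=S_L,\quad X_{k+1}=X_k^{U_k},\qquad \Gamma_0=\mathbb Z_W,\quad\Gamma_{k+1}=\mathbb F_2^{d_k}\times\Gamma_k.$$
Thus $X_k=S_L^{N_k}$ and $|\Gamma_k|\ge N_kL$. Moreover,
$$|\Gamma_h|=(2-2\alpha+o(\alpha))\,n.\tag{5}$$

### 6.2 The inductive statement

For k=0,…,h we construct maps $f_k:X_k\to\Gamma_k$ and $\varphi_k:X_k\to\mathbb F_2^{b_k}$. We also construct a nonempty *list* $\Lambda_k(p)\subseteq\Gamma_k$ for each particle p. The lists do not depend on the state.

At level k we use the following terms.

- Two particles are *linked* if their lists intersect.
- Two sets of particles *touch* if a particle of one is linked to a particle of the other. A family of sets is *connected* if its touching graph is connected.
- An *r-patch* at x is a set of particles in one row that lies within r consecutive positions and contains at least two low particles.
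- $B_k\subseteq X_k$ is the set of states that have a connected family of J pairwise disjoint R-patches.

We maintain three properties.

**(a)** The $f_k$-label of every move owned by p lies in $\Lambda_k(p)$, and $|\Lambda_k(p)|=O(1)$. Each element of $\Gamma_k$ lies in the lists of Õ(1/α) particles, of which Õ(1) are low.

**(b)** The map $(\varphi_k,f_k)$ separates every state outside $B_k$.

**(c)** If a move at x changes $\varphi_k$, then its owner lies in a member of a connected family of at most J $(r_k+1)$-patches at x, and this family meets at least $2^k$ rows.

For k=0, put w(z)=z for z≤a and w(z)=z−a for z>a. Define
$$f_0=\sum_z w(z)I_z\bmod W,\qquad \varphi_0=\sum_{z\le a}I_z\bmod2,\qquad \Lambda_0(z)=\{\pm w(z)\}.$$
Each element of Γ₀ lies in at most two lists, so (a) holds. The label under (φ₀,f₀) is nonzero and determines the owner and the sign, so (b) holds. A move that changes φ₀ swaps two low particles. These form a 2-patch, so (c) holds.

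Now suppose level k<h has been constructed.

### 6.3 Construction of $f_{k+1}$ and proof of (a)

Let $f_{k+1}$ be the map (3) formed from $(\varphi_k,f_k)$. Choose all values $T_u(v)$ independently and uniformly in $\Gamma_k$.

Write a particle of $X_{k+1}$ as (u,p), where p is a particle of $X_k$. Its list consists of all expressions (4) with $\lambda\in\Lambda_k(p)$ and $v,v'\in\mathbb F_2^{b_k}$. This list has bounded size and contains all the required labels.

Let μ(λ) be the number of particles of $X_k$ whose list contains λ. Fix $(y,\lambda')\in\Gamma_{k+1}$ and a pair v,v′. The number of particles whose list receives (y,λ′) from this pair is
$$Y=\sum_{u\in U_k:\ u\odot s_{v+v'}=y}\mu\big(\lambda'-T_u(v')+T_u(v)\big).$$
Each term is at most $\mu^*=\max\mu=\tilde O(1/\alpha)$. If v=v′ there is at most one term. If v≠v′ there are at most $2^{d_k/2}=\tilde O(1/\alpha)$ terms. They are then independent, and each has mean $O(N_kL/|\Gamma_k|)=O(1)$.

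Since $e^z\le1+2z$ on [0,1], we have $\mathbb E\,e^{Y/\mu^*}\le e^{2\mathbb EY/\mu^*}$. Hence
$$\Pr\big(Y\ge2\mathbb EY+\mu^*\log^2n\big)\le e^{-\log^2n}.$$
Outside this event, Y=Õ(1/α).

Now repeat the argument counting only low particles. The terms are at most Õ(1), and for v≠v′ they have mean O(α). So the sum is Õ(1) with the same probability bound. There are O(n) choices of (y,λ′,v,v′). By a union bound we can fix the maps $T_u$ so that (a) holds.

Taking v=v′ in (4) shows that particles linked at level k remain linked within each copy. Therefore
$$x\notin B_{k+1}\ \Longrightarrow\ x_u\notin B_k\text{ for every }u.\tag{6}$$

### 6.4 Construction of $\varphi_{k+1}$

Put $r=r_{k+1}$. For each residue o modulo r, *grid o* cuts every row between positions i and i+1 whenever i≡o (mod r). The resulting intervals of positions are the *cells* of the grid. Fix a total order on the cells of each grid.

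At a state x, a cell is *hot* if it holds at least two low particles. The *clusters* of a grid are the connected components of its hot cells, where two cells are adjacent if their contents touch at level k+1.

A cluster is *recorded* if it has fewer than J cells and meets at least $2^{k+1}$ rows. Its *shape* is the sequence of permutations describing the relative order of the symbols in each of its cells, with the cells taken in the fixed order.

The vector $\varphi_{k+1}(x)$ has one coordinate for each grid and each possible shape, making $b_{k+1}$ coordinates. That coordinate is the parity of the number of recorded clusters of that shape in that grid.

### 6.5 Proof of (b)

Let $x\notin B_{k+1}$. All $f_{k+1}$-labels are nonzero. Suppose distinct moves e,e′ at x have the same $f_{k+1}$-label. We must show that $\varphi_{k+1}(xe)\ne\varphi_{k+1}(xe')$.

By (6), property (b) at level k and Lemma 5, the two moves lie in different copies and both change $\varphi_k$. Their owners are linked, because the lists share the common label.

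Take the two families given by (c) at level k. They lie in different copies and therefore meet disjoint sets of rows. Their union is a connected family of at most 2J $(r_k+1)$-patches that meets at least $2^{k+1}$ rows and contains both owners.

Each patch is split by at most $r_k$ grids, and each move crosses a cut in exactly one grid. Since $2Jr_k+2<r$, some grid splits none of the patches and is crossed by neither move.

In this grid each patch lies in a hot cell, and all these cells belong to one cluster Q. It has fewer than J cells, since otherwise it would contain a connected family of J disjoint R-patches. So Q is recorded.

Both moves take place inside cells of Q. Thus xe and xe′ have the same cell contents and the same clusters. Every cluster other than Q has the same shape in the two states. The two shapes of Q differ, because contents and shape determine the arrangement and xe≠xe′. Hence $\varphi_{k+1}(xe)\ne\varphi_{k+1}(xe')$.

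### 6.6 Proof of (c)

Suppose a move e at x changes a coordinate of $\varphi_{k+1}$. In the grid of that coordinate, call the one or two cells containing the swapped positions *affected*.

One of the states x, xe, say y, has a recorded cluster Q that is not a cluster with the same arrangement in the other state y′. There are two cases.

- Q contains an affected cell. Take the contents at y of the cells of Q.
- Q contains no affected cell. Then its cells are unchanged, so at y′ it must be touched by a hot cell outside Q. That cell must be affected. Take its content at y′, together with the contents of the cells of Q.

In either case we obtain a connected family of at most J sets that meets at least $2^{k+1}$ rows. Each set contains at least two low particles, and at least one set comes from an affected cell.

Add both swapped particles to each set that comes from an affected cell. Every set is now an (r+1)-patch at x, and one of them contains the owner of e. This proves (c) and completes the induction.

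### 6.7 The last level

A cluster with fewer than $J=2^h$ cells cannot meet $2^h$ rows. So no cluster is recorded at level h, and $\varphi_h=0$. By (b), the map $f_h$ alone separates every state outside $B_h$.

To bound $\omega(B_h)$, we count connected families $Q_1,\dots,Q_J$ of disjoint sets, each contained in one row, having at most R particles and at least two low particles. These conditions do not depend on the state. Order each family so that every set after the first touches an earlier one.

Fix the sizes $\ell_j=|Q_j|$, in O(1) ways. There are at most $NL^{\ell_1}$ choices for Q₁. For j≥2, choose a particle p in an earlier set, in O(1) ways. Then choose a particle $p'\in Q_j$ linked to p, and finally the rest of $Q_j$ in the row of p′. Property (a) gives the following bounds.

- If p′ is low, the rest contains another low particle. There are $\tilde O(1)\,aL^{\ell_j-2}$ choices.
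- If p′ is not low, the rest contains two low particles. There are $\tilde O(1/\alpha)\,a^2L^{\ell_j-3}$ choices.

Both bounds are $\tilde O(\alpha)L^{\ell_j-1}$. By Lemma 3, and since γJ=4,
$$\omega(B_h)=\tilde O\big(NL\,\alpha^{J-1}\big)=\tilde O(n^{-3+\gamma}).$$

Write $\Gamma_h=H\times\mathbb Z_W$, with $H=\prod_k\mathbb F_2^{d_k}$. By (4), every move changes the H-component of $f_h$. Lemma 4 and (5) give $K(n)\le|\Gamma_h|\le(2-\alpha)n$ for large n. This proves Proposition 7. ∎

## 7. Proof of Theorem 1

Take n₀ so large that Propositions 6 and 7 hold for all lengths at least n₀. Given $n\ge n_0^2$, apply Proposition 6 repeatedly until the length first falls below $n_0^2$. The final length lies in $[n_0,n_0^2)$.

Each step at least halves the length, so the losses are bounded by a geometric series. Their sum is at most $C'n_0^{-1/100}$, where $C'=C/(1-2^{-1/200})$. Proposition 7 at the final length gives
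$$\kappa(n)\le2-n_0^{-1/2048}+C'n_0^{-1/100}\qquad\text{for all }n\ge n_0^2.$$
For a large enough fixed n₀, the right side equals 2−4c with c>0. By Section 2 this gives the required partition. It also gives
$$P(n,3)\ge\frac{1-2n^{-1/2}}{2-4c}\,(n-1)!\ \ge\ \left(\tfrac12+c\right)(n-1)!$$
for large n. ∎

## 8. Proof of Theorem 2

As in [4], we combine a check of Bose–Chowla type with a check on the number of inversions. We use the polynomial form of the first check, as in Roth and Siegel [14]. The new point is that one code can use two consecutive residues of the inversion number.

Choose distinct nonzero $\beta_2,\dots,\beta_n\in\mathbb F_q$. Let G be the multiplicative group of polynomials over $\mathbb F_q$ with constant term 1, taken modulo $Z^{t+1}$. It has order $q^t$. For $x\in\mathbb Z^{n-1}$ put
$$\Phi(x)=\prod_z(1-\beta_zZ)^{x_z}\in G,\qquad \psi(x)=\Big\lfloor\tfrac12\sum_zx_z\Big\rfloor\bmod(t+1).$$

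**Distance.** Suppose x and y have the same value of (Φ,ψ) and $\|x-y\|_1\le2t$. Write $x-y=e^+-e^-$, where $e^\pm$ are nonnegative with disjoint supports.

The integer $\delta=\|e^+\|_1-\|e^-\|_1$ is congruent to 0 or ±1 modulo 2t+2, and |δ|≤2t. Hence |δ|≤1. The two norms sum to at most 2t, so each is at most t.

The two polynomials $\prod_z(1-\beta_zZ)^{e^\pm_z}$ therefore have degree at most t. They agree modulo $Z^{t+1}$, so they are equal. Unique factorization gives x=y.

Thus the fibres of (Φ,ψ)∘I partition Sₙ into at most $(t+1)q^t$ codes of distance at least 2t+1. Taking q to be the least prime that is at least n gives q=(1+o(1))n, and so cₜ ≥ 1/(t+1).

**Decoding.** Let e be the error in the inversion vector, with $\|e\|_1\le t$. The decoder knows Φ(e). It equals A/B, where A and B are the coprime polynomials formed as above from $e^+$ and $e^-$. Their degrees sum to at most t.

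For each j=0,…,t, look for a solution of the linear system
$$A'\equiv\Phi(e)B'\pmod{Z^{t+1}},\qquad \deg A'\le j,\quad\deg B'\le t-j,\quad B'(0)=1.$$
For j=deg A a solution exists. Every solution then satisfies A′B=AB′, because the two sides are congruent and have degree at most t. The multiplicities of the factors $1-\beta_zZ$ in A′/B′ give e.

This produces at most t+1 candidates. The decoder returns the unique codeword among them that is within distance t of the received word.

**Encoding.** Dynamic programming over the coordinates, with state space $G\times\mathbb Z_{2t+2}$, counts the inversion vectors in each fibre that extend a given prefix. These counts identify the largest fibre and allow its elements to be ranked and unranked lexicographically. For fixed t this takes time polynomial in q. ∎
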